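\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\prop}[2]{\medskip\noindent Proposition #1. {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\QED}{{\it QED}\medskip}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Eigenmodes of all 3-dimensional spherical spaces\\ in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article shows that the Laplacian of every spherical 3-space $S^3/\Gamma$, including the Poincar\'e dodecahedral space, has an orthonormal eigenbasis whose members can be computed one at a time, without precomputation. The value of a mode of wavenumber $k$ at any point, or any of its multipole coefficients for any observer, is obtained to accuracy $\varepsilon$ in a number of bit operations polynomial in $\log(k|\Gamma|/\varepsilon)$. Earlier methods cost a power of $k$. We also give an exact three-term recurrence for orthonormal modes of the polyhedral spaces. The consequences for cosmic microwave background (CMB) calculations are discussed.
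\end{abstract}

\section{Introduction}

A multi-connected universe affects the CMB through the eigenmodes of its Laplacian. In a spherical space $S^3/\Gamma$ these are the $\Gamma$-invariant solutions of
\begin{equation}
\Delta\Psi=-k(k+2)\Psi,\qquad k=0,1,2,\ldots
\end{equation}
As the density parameter $\Omega$ approaches 1, the wavenumbers probed by a given multipole grow like $(\Omega-1)^{-1/2}$, and only large groups remain detectable. One therefore needs the modes for large $k$ and large $|\Gamma|$.

Lehoucq, Weeks, Uzan, Gausmann and Luminet~\cite{lwugl} gave three numerical methods valid for every $\Gamma$. They reported a time proportional to $|\Gamma|k^{4.68}$ for an orthonormal basis, and to $|\Gamma|k^3$ for one value of a random mode. For lens and prism spaces, the modes are expressed through Jacobi polynomials of degree up to $k/2$~\cite{lwugl,luw}. The most recent treatment of lens spaces, with an arbitrary observer, is~\cite{compact}.

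The remaining spaces are built on the binary polyhedral groups $T^*$, $O^*$ and $I^*$. Their modes have been obtained from linear systems of size proportional to $k$~\cite{lr,al}. Exact polynomial modes~\cite{weeks} and projected harmonics~\cite{fcd} are known, but they must still be orthonormalised, as was done for the icosahedral group in~\cite{zd}. In molecular physics, the same harmonics are found by diagonalising an invariant operator~\cite{fo,hw}. To our knowledge, every method for these spaces needs at least of order $k$ operations to deliver one value of a general member of an orthonormal basis.

The goal of this article is to replace these powers of $k$ by a power of $\log k$.

\medskip\noindent Theorem. {\it For every spherical space $S^3/\Gamma$ and every $k$, the eigenspace has an orthonormal basis $\Psi_{k,s,m'}$, labelled by some of the pairs $1\le s\le k+1$, $m'=-k/2,\ldots,k/2$, with the following property. A deterministic algorithm decides whether a given pair is a label, and computes with absolute error at most $\varepsilon<1$
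\begin{itemize}
\item[(i)] the value of $\Psi_{k,s,m'}$ at any given point;
\item[(ii)] any given coefficient $\xi_{\ell\mu}$ of its expansion in hyperspherical harmonics centred on any given observer.
\end{itemize}
It uses $O([\log(2+k|\Gamma|/\varepsilon)]^C)$ bit operations, with absolute constants. The basis does not depend on $\varepsilon$, on the point or on the observer.}\medskip

The proof uses the invariant operator of~\cite{fo,hw}, which is tridiagonal. We compute its resolvent by a discrete WKB method with uniform error bounds, turning points included. Its eigenvalues form clusters in which invariant and non-invariant states can be extremely close, so we do not try to separate them. We prove instead that each cluster is small and is spanned by a few computable vectors, which can then be averaged over the group.

Several ingredients come from other fields. Solvers whose cost is independent of the frequency are known for second order differential equations and for Legendre functions~\cite{bremer,ab}, and our Riccati iteration is a discrete analogue of the one in~\cite{ab}. Oscillatory sums are treated by a discrete form of Levin's method~\cite{levin}, and spectral projectors by a standard rational filter~\cite{ss}. Wigner functions were computed from a tridiagonal eigenproblem in~\cite{feng}.

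Section~2 reduces the problem to a single spin. Section~3 constructs the basis and proves (i). Section~4 gives an exact recurrence for the polyhedral spaces. Section~5 proves (ii) and discusses the CMB. The Appendix contains the WKB estimates.

\medskip\noindent{\bf Notations:} We identify $S^3$ with $SU(2)$ and give it unit volume. We set $j=k/2$ and write $D$ for the representation of spin $j$ on a space $V$. The basis $|m\rangle$ and the generators $J_z,J_\pm$ follow the conventions of~\cite{vmk}.

A computation is {\it fast} if it takes $\Lambda^{O(1)}$ bit operations, where $\Lambda\ge10$ is a size parameter. The letter $C$ denotes effective absolute constants, which may change from line to line. Real data are assumed known to as many digits as requested. The bounds accompanying each step show that errors are amplified by at most $\exp(\Lambda^{O(1)})$. Thus $\Lambda^{O(1)}$ digits suffice, and we do not display rounding errors.

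\section{Mathematical results on spherical spaces}

\subsection{Reduction to a single spin}

After an isometry of $S^3$, every element of a finite freely acting group $\Gamma$ has the form $h\mapsto ahb^{-1}$, with $a,b\in SU(2)$ and $b$ diagonal~\cite[\S4]{scott}. The factors $a$ form a finite group $G$, which is cyclic, binary dihedral or binary polyhedral. We put $G$ in standard position. Then $\Gamma$ is specified by a bounded number of generators, whose entries are fixed algebraic numbers or roots of unity. This description takes $O(1+\log|\Gamma|)$ bits.

The eigenspace of $S^3$ is the orthogonal sum over $m'$ of the spaces of functions
\begin{equation}\label{mode}
\Psi(h)=\sqrt{k+1}\,\langle\psi|D(h)|m'\rangle,\qquad\psi\in V,
\end{equation}
and $\psi\mapsto\Psi$ is an antilinear isometry. Write $D(b)|m'\rangle=b_{m'}|m'\rangle$. Each of these spaces is preserved by $\Gamma$, and (\ref{mode}) is invariant exactly when
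\begin{equation}\label{inv}
D(a)\psi=b_{m'}\psi\qquad\mbox{for all generators }(a,b).
\end{equation}
We therefore need an orthonormal basis of the space $M$ of solutions of (\ref{inv}), and the numbers $\langle\psi|D(h)|m\rangle$ for its members.

If $G$ is cyclic or binary dihedral, it preserves the span of $|m\rangle$ and $|-m\rangle$. Then (\ref{inv}) reduces to congruences, and $M$ has an orthonormal basis of vectors with at most two components. We label them by $s=j+m+1$, using $m>0$ when there are two components. This is the known solution for lens and prism spaces.

If $G$ is polyhedral, then $M=0$ unless $a\mapsto b_{m'}$ defines a character $\chi$ of $G$. There are at most three characters to test. The orthogonal projector on $M$ is then
\begin{equation}\label{P}
P=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\,D(g),\qquad|G|\le120.
\end{equation}
This covers single-, double- and linked-action spaces alike.

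\subsection{An invariant tridiagonal operator}

For $G=T^*,O^*,I^*$, take the $z$ axis along an axis of order $p=2,3,5$ respectively. The rotation by $2\pi/p$ about it lifts to an element of order $2p$ of the commutator subgroup, on which $\chi=1$. Hence $M=0$ for odd $k$, and for even $k$
$$M\subset H={\rm span}\{|pn\rangle:\ |n|\le n_0\},\qquad n_0=\lfloor j/p\rfloor .$$

With a suitable choice of the $x$ axis, the classical invariant harmonics of degree $p+1$ are, on the unit sphere,
\begin{gather*}
z\,{\rm Re}(x+iy)^2,\qquad 35z^4-30z^2+3+20\sqrt2\,z\,{\rm Re}(x+iy)^3,\\
231z^6-315z^4+105z^2-5+42\,z\,{\rm Re}(x+iy)^5 .
\end{gather*}
The associated tensor operators commute with $D(G)$. Up to a factor, they are~\cite{hutchings}
\begin{equation}\label{X}
X=J_+^p(2J_z+p)+(2J_z+p)J_-^p+B_p(J_z).
\end{equation}
Here $B_2=0$ and, with $\jmath=j(j+1)$,
\begin{align*}
5\sqrt2\,B_3(m)&=35m^4-(30\jmath-25)m^2+3\jmath^2-6\jmath,\\
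\tfrac{21}2B_5(m)&=231m^6-(315\jmath-735)m^4+(105\jmath^2-525\jmath+294)m^2\\
&\quad-5\jmath^3+40\jmath^2-60\jmath .
\end{align*}
Put $e_n=|pn\rangle$ for $n\ge0$ and $e_n=(-1)^n|pn\rangle$ for $n<0$. In this basis of $H$, the matrix of $X$ is real, symmetric and tridiagonal. Its diagonal is $B_p(pn)$, and $a_n=X_{n,n+1}\ge1$ is given by
\begin{equation}\label{an}
a_n^2=p^2(2n+1)^2\prod_{i=0}^{p-1}(j-pn-i)(j+pn+i+1).
\end{equation}

\section{Fast determination of the eigenmodes}

\subsection{Packets and tame matrices}

Vectors of length $k$ cannot be written out in polylogarithmic time, so we use a compressed form. A {\it packet} is a sequence equal to $q(n)e^{\varphi(n)}$ on an interval $I$ of integers and to zero elsewhere, where $q$ and $\varphi$ are polynomials. It has {\it size} $L$ if $I$ and the lists of coefficients are described by $L$ bits, and if $|\varphi'|\le L$ and ${\rm Re}\,\varphi\le L$ on the real segment spanned by $I$. Packets are stable under products, conjugation and restriction to arithmetic progressions of bounded step.

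To {\it construct} a vector means to compute fast a sum of packets of size $\Lambda^{O(1)}$ that lies within $e^{-\Lambda}$ of it. Scalar products of constructed vectors are computed fast by the following result.

\prop{I}{The sum of the terms of a packet of size $L$ can be computed within $2^{-L}$ in $L^{O(1)}$ bit operations.}

A real symmetric tridiagonal matrix $X$ is {\it tame} if its indices form an interval in $[-e^\Lambda,e^\Lambda]$ and
$$X_{n,n+1}=a_n=\sqrt{A(n)}\ge e^{-\Lambda},\qquad X_{nn}=B(n),$$
where $A,B$ are real polynomials of degree at most 12 with coefficients bounded by $e^\Lambda$. A tame matrix stays tame when $\Lambda$ is increased, and this is how higher accuracy is obtained. The matrix (\ref{X}) is tame with $\Lambda=C\log(k+2)$.

\prop{II}{Let $X$ be tame, $|z|\le e^\Lambda$ and $T\ge C\Lambda$. In $T^{O(1)}$ bit operations one can compute a set $S$ of at most $T^C$ indices and a description of a complex symmetric matrix $Q$ such that
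\begin{itemize}
\item[(a)] the entries of $Q$ are bounded by $e^{C\Lambda}$;
\item[(b)] in the rows outside $S$, the entries of $F=(X-z)Q-1$ are bounded by $e^{C\Lambda}2^{-T}$;
\item[(c)] the diagonal and any given row of $Q$ are explicit sums of $T^{O(1)}$ packets of size $T^{O(1)}$.
\end{itemize}}

Both propositions are proved in the Appendix. Note that $z$ may be an eigenvalue of $X$.

\subsection{Spectral data of a tame matrix}

\prop{III}{Let $X$ be tame, with eigenvalues $x_1<\cdots<x_N$.
\begin{itemize}
\item[(a)] For real $|x|\le e^\Lambda$, one can compute fast a set $S$ of at most $\Lambda^C$ indices such that every vector $v$ satisfies
\begin{equation}\label{obs}
\|v\|\le e^{C\Lambda}\big(\|(X-x)v\|+\|v|_S\|\big).
\end{equation}
\item[(b)] If $|z|\le e^\Lambda$ and $|{\rm Im}\,z|\ge e^{-\Lambda}$, any column of $\cG(z)=(X-z)^{-1}$ can be constructed, and ${\rm tr}\,\cG(z)$ can be computed fast within $e^{-\Lambda}$.
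\item[(c)] Given $s$, one can compute $x_s$ fast within $e^{-\Lambda}$.
\item[(d)] Let $|x|\le e^\Lambda$, $e^{-\Lambda}\le\rho\le e^\Lambda$ and $1<1/\kappa\le\Lambda^{O(1)}$. Suppose that no ratio $|x_s-x|/\rho$ lies in $(1-\kappa,1+\kappa)$. Then any column of the spectral projector of $[x-\rho,x+\rho]$ can be constructed.
\end{itemize}}

\pf We use Proposition II with $T$ a large multiple of $\Lambda$, and call a quantity {\it negligible} if it is at most $e^{C\Lambda}2^{-T}$. Transposing the definition of $F$ gives
\begin{equation}\label{tr}
Q(X-z)=1+F^t,\qquad(X-z)F^t=F(X-z).
\end{equation}

(a) For $z=x$ we have $v=Q(X-x)v-F^tv$. The components of $v$ outside $S$ contribute a negligible multiple of $\|v\|$ to the last term, and this is absorbed in the left side.

(b) By (\ref{tr}), $\cG=Q-F^t\cG$. For a vector $c$ supported on $S$, put $y=Qe_i-F^tc$. This is a sum of packets, because a row of $F$ is a combination of three rows of $Q$ and a coordinate vector. Its residual is
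$$r=(X-z)y-e_i=F\big(e_i-(X-z)c\big).$$
If $c$ is the restriction of $\cG e_i$ to $S$, then $\|c\|\le e^\Lambda$, and both $y-\cG e_i$ and $r$ are negligible.

Now choose $c$ to minimise $\|r|_S\|^2+4^{-T}\|c\|^2$. This is a linear system of size $|S|$ with condition number $e^{O(T)}$. Comparison with the previous choice shows that $\|c\|\le e^{C\Lambda}$ and that $r|_S$ is negligible. The rest of $r$ is negligible by II(b). Hence so is $y-\cG e_i=\cG r$.

Finally, up to a negligible error,
$${\rm tr}\,\cG={\rm tr}\,Q-\sum_{b\in S}\sum_nF_{bn}\cG_{nb},$$
and Proposition I applies to these sums.

(c) For $\sigma>0$ consider the smoothed counting function
$$\nu(x)=\sum_s\Big(\frac12-\frac1\pi\arctan\frac{x_s-x}\sigma\Big)=\frac N2-\frac1\pi\int_\sigma^\infty{\rm Re}\,{\rm tr}\,\cG(x+it)\,{\rm d}t .$$
The integrand extends analytically to ${\rm Re}\,t>0$, where it is bounded by $N/{\rm Re}\,t$. Truncate at $t=e^{C\Lambda}$ and use $O(\Lambda)$ Gauss nodes on each dyadic interval. By (b), this gives $\nu(x)$ fast within $0.1$ when $\sigma\ge e^{-C\Lambda}$. Now $\nu(x)>s-0.1$ for $x\ge x_s+10N\sigma$, and $\nu(x)<s-0.9$ for $x\le x_s-10N\sigma$. Bisection at the level $s-1/2$ therefore locates $x_s$ within $O(N\sigma)$.

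(d) The matrix $[1+((X-x)/\rho)^{2d}]^{-1}$ is within $(1+\kappa)^{-2d}$ of the projector. By partial fractions it equals
$$-\frac1{2d}\sum_{t=0}^{2d-1}(z_t-x)\,\cG(z_t),\qquad z_t=x+\rho\,e^{i\pi(2t+1)/2d},$$
and $|{\rm Im}\,z_t|\ge\rho/d$. Take $d$ of order $\Lambda/\kappa$ and use (b). \QED

\subsection{Wigner functions and Clebsch--Gordan coefficients}

\prop{IV}{If $k\le e^\Lambda$, the vectors $m\mapsto\langle m|D(h)|m'\rangle$ and $m\mapsto\langle j,m;j,\mu-m|\ell\mu\rangle$ can be constructed, for all values of the other parameters.}

\pf First let $x$ be an eigenvalue of a tame matrix $X$, at distance at least 1 from the others. Let $u$ be its unit eigenvector with positive last component. By (\ref{obs}), some $b\in S$ has $|u_b|\ge e^{-C\Lambda}$. By III(d) we can find such a $b$ and construct $u_bu$. This gives $u$ up to sign.

Let $X_{>b}$ be the block of indices greater than $b$. The three-term recurrence shows that $u_b$ has the sign of $\det(x-X_{>b})$. For $0<|z-x|<u_b^2/2$, the term $u_b^2/(x-z)$ of $\cG_{bb}(z)$ has modulus greater than 2, and the others add up to at most 2. Thus $\cG_{bb}$ has a pole at $x$ and no zero in this disc. By Cramer's rule, $X_{>b}$ has no eigenvalue in the disc. So III(c), with bisection on $s$, counts its eigenvalues above $x$ and determines the sign.

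Now write $h$ in Euler angles $(\alpha,\beta,\gamma)$. Since $D$ has Lipschitz constant $O(k)$, we may move $h$ so that $\sin\beta\ge e^{-C\Lambda}$. The angles $\alpha,\gamma$ contribute phases linear in $m,m'$. The vector $d^j_{mm'}(\beta)$ is the eigenvector of the tame matrix $\cos\beta\,J_z+\sin\beta\,J_x$ with eigenvalue $m'$, and its last component has sign $(-1)^{j-m'}$.

The Clebsch--Gordan vector is the eigenvector of the squared total spin with eigenvalue $\ell(\ell+1)$, and its last component is positive. That matrix is tame, with
$$B=2j(j+1)+2m(\mu-m),\qquad A=(j-m)(j+m+1)(j+\mu-m)(j-\mu+m+1).$$
In both cases the integer index is $m+j$. \QED

For cyclic and binary dihedral $G$, part (i) of the Theorem now follows from (\ref{mode}).

\subsection{The filtered averaging method}

We turn to polyhedral $G$, with $X$ given by (\ref{X}) on $H$ and $N=\dim H$. Apply III(a) with $\Lambda_0=C\log(k+2)$. Write $\Xi=e^{C\Lambda_0}$ for the constant in (\ref{obs}) and $r_0=\Lambda_0^C$ for the bound on $|S|$. Set
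$$\eta=\frac1{4N\Xi},\qquad\tau=\frac1{2\Xi\sqrt{r_0}} .$$

\subsubsection{The algorithm}

Every choice in Steps 1 and 2 is made by a fixed procedure whose precision depends only on $k$.

\begin{description}
\item[Step 1.] Find the cluster of $s$.

Let $\tilde x_t$ be the approximation of $x_t$ within $\eta/100$ given by III(c). Cut the list $1,\ldots,N$ between $t$ and $t+1$ whenever $\tilde x_{t+1}-\tilde x_t\ge\eta$. The resulting blocks are the {\it clusters}. Find the one containing $s$ by moving left and right from $s$. Let $\Pi$ be its spectral projector. Let $x$ be its first $\tilde x_t$, and let $S$ be the set given by III(a) at $x$.

\item[Step 2.] Filter, average and select.

Consider the vectors $y_b=P\Pi e_b$ for $b\in S$. Compute within $\tau/10$ their distances to the span of those already selected, and select the first whose computed distance exceeds $\tau/2$. Repeat until there is none. The exact Gram--Schmidt orthonormalisation of the selected vectors defines vectors $\psi_t$, which we assign to the first indices $t$ of the cluster. Its other indices, and the indices above $N$, are not labels.

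\item[Step 3.] Evaluate.

Define $\Psi_{k,s,m'}$ by (\ref{mode}) with $\psi=\psi_s$. Obtain $\langle\psi_s|D(h)|m\rangle$ as a linear combination of the numbers
\begin{equation}\label{eval}
\langle y_b|D(h)|m\rangle=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\,\langle\Pi e_b|D(gh)|m\rangle .
\end{equation}
\end{description}

\subsubsection{Proof of orthonormality and completeness}

All eigenvalues of a cluster lie within $N\eta$ of $x$. For $v$ in the range of $\Pi$, (\ref{obs}) therefore gives
\begin{equation}\label{see}
\|v\|\le2\Xi\,\|v|_S\| .
\end{equation}
In particular, a cluster has at most $r_0$ members.

Since $P$ commutes with $X$, the product $P\Pi$ is an orthogonal projector, and $M$ is the orthogonal sum of the ranges of these projectors. Suppose that the selected vectors do not yet span the range of $P\Pi$. Take a unit vector $v$ in that range orthogonal to them. We have $\langle y_b|v\rangle=v_b$, so (\ref{see}) provides $b\in S$ with $|\langle y_b|v\rangle|\ge\tau$. This $y_b$ is at distance at least $\tau$ from their span, and the selection continues.

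Conversely, a selected vector is at distance at least $0.4\tau$ from the span of its predecessors. Step 2 thus stops exactly at a basis of the range of $P\Pi$. The $\psi_s$ therefore form an orthonormal basis of $M$. By Section 2.1, the $\Psi_{k,s,m'}$ form an orthonormal basis of the eigenspace.

\subsubsection{Computational complexity}

Step 1 computes at most $r_0+2$ eigenvalues. A cluster has width $O(r_0\eta)$ and is at distance at least $0.98\eta$ from the other eigenvalues. So III(d) constructs $\Pi e_b$, with $1/\kappa=O(r_0)$. Proposition IV constructs $D(gh)|m\rangle$, and Proposition I gives each of the at most 120 terms of (\ref{eval}).

Taking $h=1$ yields the Gram matrix $\langle y_b|y_{b'}\rangle=\langle y_b|e_{b'}\rangle$, of size at most $r_0$, which is all that Step 2 needs. The selected vectors have norm at most 1 and Gram determinant at least $(0.4\tau)^{2r_0}$. Their orthonormalisation thus loses only $\Lambda_0^{O(1)}$ digits. It suffices to run Step 3 with $\Lambda=\Lambda_0^C+C\log(1/\varepsilon)$. The order of $\Gamma$ enters only through the congruences of Section 2.1. This proves part (i) of the Theorem.

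\section{Analytical solution for polyhedral spaces}

\subsection{A three-term recurrence}

When a whole basis is wanted in exact form, the operator $X$ gives a second orthonormal basis directly. A similar mechanism was used for the discrete Fourier transform in~\cite{kk}. Write $v(n)=\langle e_n|v\rangle$ and $n_s=n_0-s$.

\prop{V}{Let $d=\dim M\ge1$. Start from $\phi_0=Pe_{n_0}/\|Pe_{n_0}\|$, $\phi_{-1}=0$ and $\alpha_0=0$. For $0\le s\le d-2$ define
\begin{gather*}
v=X\phi_s-\alpha_s\phi_{s-1},\qquad u=v-\frac{v(n_s)}{\phi_s(n_s)}\,\phi_s,\\
\alpha_{s+1}=\Big(\frac{a_{n_{s+1}}\,u(n_{s+1})}{\phi_s(n_s)}\Big)^{1/2},\qquad\phi_{s+1}=\frac u{\alpha_{s+1}} .
\end{gather*}
All the $\phi_s(n_s)$ and $\alpha_{s+1}$ are positive, and $\phi_0,\ldots,\phi_{d-1}$ is an orthonormal basis of $M$.}

\pf Call the largest $n$ with $v(n)\ne0$ the top index of $v$. The nonzero vectors of $M$ have exactly $d$ different top indices. The operator $X$ preserves $M$ and raises by one any top index below $n_0$. Hence these indices are $n_0,\ldots,n_{d-1}$.

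Let $M_s\subset M$ consist of the vectors vanishing above $n_s$. Let $\phi_s$ be the unit vector of $M_s$ orthogonal to $M_{s+1}$ with $\phi_s(n_s)>0$. For $s=0$ this is the stated vector, since $Pe_{n_0}$ is nonzero and orthogonal to $M_1$. As $XM_s\subset M_{s-1}$ for $s\ge1$ and $X$ is Hermitian,
$$X\phi_s=\alpha_s\phi_{s-1}+\beta_s\phi_s+\bar\alpha_{s+1}\phi_{s+1}.$$
The component $n_{s-1}$ gives $\alpha_s\phi_{s-1}(n_{s-1})=a_{n_s}\phi_s(n_s)$, so that $\alpha_s>0$. The component $n_s$ gives $\beta_s=v(n_s)/\phi_s(n_s)$, whence $u=\alpha_{s+1}\phi_{s+1}$. The first relation, taken at $s+1$, then gives the formula for $\alpha_{s+1}$. \QED

Because $j-pn_0<p$, Wigner's formula for $\langle m|D(g)|pn_0\rangle$ has at most $p$ terms. So $\phi_0$ is explicit, and each mode costs $O(k)$ arithmetic operations and square roots. The total $O(k^2)$ is proportional to the number of coefficients, whereas Gram--Schmidt orthonormalisation takes $O(k^3)$. This count is for exact arithmetic, and we make no claim about the stability of the recurrence in floating point.

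\subsection{The simplest example}

For the Poincar\'e space at $k=12$, we have $B_5(0)=-28800$, $B_5(\pm5)=-39600$ and $a_0=a_{-1}=3600\sqrt{77}$. The familiar icosahedral harmonic
$$\phi_0=\tfrac15\big(\sqrt7\,e_1-\sqrt{11}\,e_0+\sqrt7\,e_{-1}\big)$$
satisfies $X\phi_0=-79200\,\phi_0$. Hence $u=0$ and $d=1$. The 13 values of $m'$ give the 13 lowest nonconstant modes.

\section{Cosmological implications}

CMB calculations use the expansion of each mode about the observer. The hyperspherical harmonics centred at the identity are~\cite{vmk,al}
$${\cal Y}_{k\ell\mu}(h)=\sqrt{k+1}\sum_{m-m'=\mu}(-1)^{j-m'}\langle j,m;j,-m'|\ell\mu\rangle\,\langle m|D(h)|m'\rangle,$$
up to conventions on their phases and on the sign of $\mu$. An observer at $h_0$ uses the coordinates $h\mapsto h_0h$. Insert $D(h_0h)=D(h_0)D(h)$ in (\ref{mode}) and use the orthogonality of the Clebsch--Gordan coefficients. This gives $\Psi_{k,s,m'}(h_0h)=\sum_{\ell,\mu}\xi_{\ell\mu}{\cal Y}_{k\ell\mu}(h)$, with
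\begin{equation}\label{xi}
\xi_{\ell\mu}=(-1)^{j-m'}\langle j,m'+\mu;j,-m'|\ell\mu\rangle\,\langle\psi_s|D(h_0)|m'+\mu\rangle ,
\end{equation}
and $\xi_{\ell\mu}=0$ if $|m'+\mu|>j$. Both factors were computed in Section 3. This proves part (ii) of the Theorem.

Let ${\cal P}_k$ be the primordial variance of a mode and $\Theta_{k\ell}$ the transfer function. The temperature correlations are~\cite{lwugl}
$$\langle a_{\ell\mu}a^*_{\ell'\mu'}\rangle=\sum_k{\cal P}_k\,\Theta_{k\ell}\Theta_{k\ell'}\sum_{s,m'}\xi_{\ell\mu}\,\xi^*_{\ell'\mu'} .$$
In a nearly flat universe only the coefficients with $\ell\ll k$ are observed. By the Theorem, any requested list of coefficients costs its own length times a polylogarithmic factor. This holds uniformly in the topology and in the position of the observer, and the unobserved coefficients never have to be computed. The Theorem does not reduce the number of modes in the sum.

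\section{Conclusion}

We have shown that every spherical 3-space has an exactly orthonormal eigenbasis whose values and multipole coefficients can be computed in polylogarithmic time. For the polyhedral spaces, we have also given an exact recurrence that needs a bounded number of operations per coefficient.

The exponent in the Theorem has not been optimised, and the algorithms have not been implemented. At the wavenumbers used in present CMB studies, ordinary linear algebra may well remain quicker.

\appendix
\section{Discrete WKB estimates}

\subsection{Subdivision}

A {\it piece} is an interval of $R$ integers with first point $c$. All discs below are centred at $c$ unless stated otherwise. Given $K\ge10$, a polynomial $f$ is {\it steady} on the piece if
$$|f(x)-f(c)|\le|f(c)|/K\qquad\mbox{for complex }|x-c|\le8R .$$

Take $O(L)$ polynomials of degree at most $L$, rounded to rational data, and an interval of at most $2^{O(L)}$ integers. In polynomial time we can cut it into $(KL)^{O(1)}$ pieces, each of which either is a single point or has $R\ge K$ and makes all the polynomials steady. To do so, bisect until
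$$\sum_{r\ge1}|f^{(r)}(c)|\,(8R)^r/r!\le|f(c)|/K$$
for each $f$, and break pieces with $R<K$ into points. If all zeros of $f$ are at distance at least $32KLR$ from $c$, the left side is at most
$$|f(c)|\big[(1+1/(4KL))^L-1\big]\le|f(c)|/(2K).$$
So the test may be made approximately, and at each of the $O(L)$ levels of bisection only $O(KL^2)$ pieces fail it for a given $f$.

We use two standard consequences of Cauchy's estimates. First, a bounded analytic function on a disc is approximated on a proportionally smaller disc, within $2^{-T}$ times its bound, by a polynomial of degree $O(T)$. This polynomial is computed by interpolation on a circle. Second, write $\delta f(x)=f(x+1)-f(x)$. If $f$ is a polynomial of degree at most $R/2$, then
\begin{equation}\label{cauchy}
\sup_{|x-c|\le2R}|\delta^rf|\le2^{-r}\sup_{|x-c|\le4R}|f| ,
\end{equation}
because $\delta^rf$ is an average of $f^{(r)}$ and $r!/R^r\le2^{-r}$ for $r\le R/2$.

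\subsection{Proof of Proposition I}

On all the discs that occur, $|q|\le2^{CL^2}$. Let $T$ be a large multiple of $L^2$, and $K$ a large multiple of $T$. Subdivide so that the polynomials $\varphi'/(2\pi i)-r$ are steady for all integers $|r|\le L$. Single points are summed directly. On another piece, subtract a suitable $2\pi irx$ from $\varphi$ so that $|{\rm Im}\,\varphi'(c)|\le\pi$. This does not change the packet. Put $\theta=\min(1,|\varphi'(c)|)$. Then $|\varphi'-\varphi'(c)|\le\theta/100$ on the disc of radius $8R$.

If $\theta R<K$, cut the piece into $O(K)$ intervals of length at most $R/K$. On a disc of twice that radius about the start of such an interval, $\varphi$ varies by $O(1)$. So $e^\varphi$ can be replaced by a polynomial of degree $O(T)$, and the sum is given by Bernoulli polynomials.

If $\theta R\ge K$, put $E=e^{\delta\varphi}$. Then $|E-1|\ge\theta\max(1,|E|)/C$ on the disc of radius $7R$. Define
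$$w_0=0,\qquad w_{t+1}=\frac{q-E\,\delta w_t}{E-1},$$
and reduce the radius by $R/T$ at each step. By Cauchy's estimate, successive differences contract by $CT/(\theta R)\le1/2$. Now
$$q\,e^\varphi=\delta(w_Te^\varphi)+(E-1)(w_{T+1}-w_T)\,e^\varphi .$$
The last term contributes at most $2^{CL^2-T}$ to the sum, and the first one telescopes. A value of $w_T$ requires only the values of $q$ and $E$ at $T$ consecutive integers. \QED

\subsection{Proof of Proposition II}

Let $K$ be a large multiple of $T$. We cut the index set into pieces in three stages, and $S$ is the set of end points of the final pieces. The matrix $Q$ is block diagonal, with a zero block on each single point. As before, negligible means at most $e^{C\Lambda}2^{-T}$.

\medskip\noindent{\it Normal form.} Subdivide so that $A$ is steady. On a piece, approximate $-\frac12\log A$ within $2^{-T}$ on the disc of radius $4R$ by a polynomial $f$ of degree $O(T)$. The polynomial
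$$\gamma=\tfrac12\sum_{r\ge0}(-\delta/2)^rf$$
solves $\gamma(x)+\gamma(x+1)=f(x)$. By (\ref{cauchy}), it is $O(\Lambda)$ on the disc of radius $2R$. Approximate $(z-B)e^{2\gamma}$ within $2^{-T}$ on the piece by a polynomial $U$ of degree $O(T)$. On this piece $|U|\le e^{C\Lambda}$, and $e^\gamma(X-z)e^\gamma$ differs by negligible entries from the operator
$$\cL w(n)=w(n+1)+w(n-1)-U(n)w(n).$$
It suffices to find a matrix $Q_0$ with the stated properties for $\cL$, and to set $Q=e^\gamma Q_0e^\gamma$.

Subdivide again so that $U-2$ and $U+2$ are steady. On a new piece put
$$\omega=\min_\pm|U(c)\pm2|,\qquad\theta=\min(1,\sqrt\omega).$$
We build two approximate solutions $w_1,w_2$ of $\cL w=0$. Their Wronskian $W(n)=w_1(n)w_2(n+1)-w_1(n+1)w_2(n)$ satisfies
\begin{equation}\label{wr}
W(n)-W(n-1)=w_1(n)\,\cL w_2(n)-w_2(n)\,\cL w_1(n).
\end{equation}

\medskip\noindent{\it Near a turning point: $\theta R<K$.} Here $\theta<1$. After multiplying $w$ by $(-1)^n$ if necessary, we may assume $|U-2|\le2K^2/R^2$. Cut the piece into $O(K)$ smaller ones, each of which is a single point or satisfies $R^2|U-2|\le1/2$ with its own $R$ and $c$. Starting from $w^{(0)}=1$ and from $w^{(0)}=n-c$, iterate
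$$w^{(t+1)}(n)=w^{(0)}(n)+\sum_{i=c}^{n-1}(n-i)\big(U(i)-2\big)w^{(t)}(i).$$
This iteration contracts by $1/4$ on the piece. After $T$ steps it gives polynomials $w_1,w_2$ of degree $O(T^2)$, bounded by $2R$, with $\cL w_i$ negligible. We have $|W(c)|=1$, and $W(n)/W(c)-1$ is negligible by (\ref{wr}).

\medskip\noindent{\it Away from turning points: $\theta R\ge K$.} Let $\mu(\zeta)$ be either analytic root of $\mu+1/\mu=\zeta$ on the disc $|\zeta-U(c)|\le\omega/2$. On that disc, $|\zeta^2-4|^{1/2}$ is within constant factors of $\omega/\theta$, and $|\mu|\le C(1+\omega)$. Hence
$$|\mu'|=|\mu|\,|\zeta^2-4|^{-1/2}\le C/\theta .$$
Define
$$y_0=0,\qquad\mu_t(x)=\mu\big(U(x)+y_t(x)\big),\qquad y_{t+1}(x)=\mu_t(x)-\mu_t(x-1),$$
starting on the disc of radius $8R$ and reducing the radius by $R/T$ at each step. Steadiness gives $|U-U(c)|\le\omega/K$. By Cauchy's estimate $|y_1|\le\omega/(2K)$, and successive differences contract by $CT/(\theta R)\le1/2$. Thus $|y_t|\le\omega/K$ throughout. On the disc of radius $6R$, the function $\lambda=1/\mu_T$ satisfies
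$$\lambda(x)+\frac1{\lambda(x-1)}-U(x)=y_T(x)-y_{T+1}(x),$$
and the right side is negligible.

The two roots give two functions $\lambda_1,\lambda_2$. Each is within $C\omega/(K\theta)$ of the corresponding root at $\zeta=U(c)$. Therefore
$$|\lambda_1-\lambda_2|\ge\frac\omega{C\theta}\ge\frac\theta C\ge\frac1R,\qquad|\log\lambda_i|\le C\Lambda .$$
Approximate $\log\lambda_i$ within $2^{-T}$ on the disc of radius $4R$ by a polynomial $f_i$ of degree $O(T)$, and solve $\delta\varphi_i=f_i$. By (\ref{cauchy}), the derivative $\varphi_i'=\sum_r(-\delta)^rf_i/(r+1)$ is $O(\Lambda)$ on the piece.

Put $w_i=e^{\varphi_i}$. Then $\cL w_i/w_i$ is negligible and $|w_1w_2|\le2R|W|$. By (\ref{wr}), $W$ is constant up to a negligible relative error.

Cut the piece at the $O(T)$ sign changes of ${\rm Re}\,f_1$, so that $|w_1|$ is monotone on each part. Where it decreases, exchange $w_1$ and $w_2$. Then, for $n\le n'$ in the same part,
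$$|w_1(n)w_2(n')|\le\max\big(|w_1w_2|(n),|w_1w_2|(n')\big)\le CR\,|W(c)| .$$

\medskip\noindent{\it The matrix $Q_0$.} On each final piece define
$$Q_0(n,n')=w_1\big(\min(n,n')\big)\,w_2\big(\max(n,n')\big)/W(c).$$
In both cases its entries are bounded by $e^{C\Lambda}$, which gives (a). Its diagonal is a packet and each row is a sum of two packets. The bounds above show that these have size $T^{O(1)}$, which gives (c).

Finally, let $n$ be an interior point of the piece. Then
$$W(c)\,(\cL Q_0)(n,n')=\begin{cases}\cL w_1(n)\,w_2(n')&n<n',\\ W(n)+\cL w_1(n)\,w_2(n)&n=n',\\ w_1(n')\,\cL w_2(n)&n>n'.\end{cases}$$
So this row of $\cL Q_0-1$ is negligible, which gives (b). Each of the three stages multiplies the number of pieces by $T^{O(1)}$, so that $|S|\le T^C$. \QED

\end{document}
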